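\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=26mm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\ch}{ch}
\setlist{itemsep=0.2em,topsep=0.4em}

\title{A short proof that claw-free perfect graphs\\ are chromatic-choosable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mishra, Narayanan and Shankar recently proved that $\ch(G)=\omega(G)$ for every
claw-free perfect graph $G$, and that a precoloring of a clique of simplicial
vertices always extends from lists of size $\omega(G)$. We give a short
combinatorial proof of both results. One greedy lemma, which colors a clique
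while protecting Hall's condition on its neighbors, replaces both of their
applications of the Combinatorial Nullstellensatz. A direct argument with
distance layers replaces the Chudnovsky--Seymour theorem on rich clique cutsets.
\end{abstract}

\noindent\textbf{Keywords:} list coloring, claw-free graphs, perfect graphs, Hall's theorem.\\
\textbf{Mathematics Subject Classification:} 05C15, 05C17.

\section{Introduction}

Suppose that each vertex $v$ of a graph $G$ comes with a list $L(v)$ of colors.
An \emph{$L$-coloring} is a proper coloring that gives each vertex a color from
its own list. The \emph{choice number} $\ch(G)$, due to Vizing~\cite{Vizing} and
to Erd\H{o}s, Rubin and Taylor~\cite{ERT}, is the smallest list size that
guarantees such a coloring. It is at least $\chi(G)$, and graphs attaining this
bound are called \emph{chromatic-choosable}.

Gravier and Maffray~\cite{GM98} conjectured that all claw-free graphs, that is,
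all graphs without an induced $K_{1,3}$, are chromatic-choosable. Among perfect
graphs, this was verified for line graphs of bipartite multigraphs by
Galvin~\cite{Galvin}, for all line graphs by Peterson and Woodall~\cite{PW}, and
for clique numbers three and four in~\cite{GM04,GMP}. Narayanan, Vasudevan and
Somasundaram~\cite{NNS} proved it for elementary graphs (see also the earlier
preprint~\cite{VSG}). Mishra, Narayanan and Shankar then completed the perfect
case.

\begin{theorem}[\cite{MNS}]\label{thm:main}
If $G$ is claw-free and perfect, then $\ch(G)=\chi(G)=\omega(G)$.
\end{theorem}

They derived this from a precoloring theorem, which also answers a conjecture of
Chudnovsky and Seymour. A \emph{simplicial} vertex is one whose neighbors are
pairwise adjacent.

\begin{theorem}[Precoloring extension \cite{MNS}]\label{thm:ext}
Let $G$ be claw-free and perfect with $\omega(G)\le k$, and let $S$ be a possibly
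empty clique of simplicial vertices. Suppose that each vertex outside $S$ has a
list of at least $k$ colors. Then every proper coloring of $S$ extends to a
proper coloring of $G$ in which each vertex outside $S$ receives a color from its
list.
\end{theorem}

We give a much shorter proof of both theorems. Like the original, it starts from
the following decomposition. An \emph{atom} is a connected graph that cannot be
disconnected by deleting a clique. Elementary and peculiar graphs are defined in
Sections~\ref{sec:elementary} and~\ref{sec:peculiar}.

\begin{theorem}[Chv\'atal--Sbihi \cite{CS88}]\label{thm:atom}
An atom that is claw-free and perfect is either elementary or peculiar.
\end{theorem}

We also quote, as does~\cite{MNS}, the Maffray--Reed description of elementary
graphs (Theorem~\ref{thm:MR}) and the Gravier--Maffray theorem on peculiar graphs
(Theorem~\ref{thm:GM}). Beyond these we need only textbook results: Hall's
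theorem, K\H{o}nig's edge-coloring theorem, the existence of stable matchings,
and Lov\'asz's replication lemma. No result of~\cite{MNS} or~\cite{NNS} is
assumed.

\subsection{Proof strategy}

We study a single counterexample to Theorem~\ref{thm:ext} of minimum order. The
main new tool is Lemma~\ref{lem:ahead}. Fix an ordinary $k$-coloring $\varphi$.
When a clique $A$ is colored from its lists, each vertex of $A$ may remove one
color from the union of the lists on a nearby set $T$. The lemma colors $A$ so
that, for all $T$ at once, the vertices sharing a $\varphi$-color with $T$ need
not be counted.

This lemma settles the case in which $G-S$ is cobipartite
(Section~\ref{sec:cobipartite}) and the case in which $G$ is a chain of cliques
(Section~\ref{sec:chains}). The corresponding parts of~\cite[Sections~3
and~6]{MNS} rest on two different coefficient computations for the graph
polynomial. If $G-S$ has a clique cutset, we show that the distance layers from
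the cutset are cliques, which leads to a chain (Section~\ref{sec:structure}).
This removes the need for the Chudnovsky--Seymour theorem on rich clique cutsets
\cite[Lemma~7.2]{MNS}. When $G-S$ is an elementary atom, we work inside it
directly, without proving that $G$ is elementary and without passing to an
edge-maximal counterexample.

Several ideas are borrowed. The choice of Theorem~\ref{thm:ext} as induction
hypothesis and the gluing argument of Lemma~\ref{lem:split} come
from~\cite{MNS}. Lemma~\ref{lem:pairs} is the argument of~\cite{ERT} for complete
multipartite graphs with parts of size two, in a form close
to~\cite[Lemma~2.5]{NNS}; see also~\cite{Kierstead}. The list-copying argument in
Lemma~\ref{lem:copy} is due to~\cite{NNS}, and was adapted to precolorings
in~\cite[Lemma~5.4]{MNS}. Our treatment of clique cutsets is in the spirit of
Chudnovsky and Seymour~\cite{CS3}.

\section{Preliminaries}\label{sec:prelim}

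\subsection{Notation and conventions}

Graphs are finite, colorings are proper, and cliques may be empty. We write
$N(A)$ for the set of vertices outside $A$ with a neighbor in $A$, and $N[v]$ for
the closed neighborhood of $v$. Disjoint sets are \emph{complete} to each other
if all edges between them are present, and \emph{anticomplete} if none is.
\emph{True twins} are vertices with the same closed neighborhood. A
\emph{cobipartite} graph is one whose vertices can be covered by two cliques; its
color classes have at most two vertices. An atom that is not complete has no
simplicial vertex, since the neighbors of such a vertex would form a clique
cutset.

For a vertex set $T$, let $L(T)$ be the union of the lists on $T$. Given a
partial coloring, the \emph{residual list} $R(v)$ of an uncolored vertex consists
of the colors of $L(v)$ that appear on no neighbor of $v$. By Hall's theorem, a
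set of vertices can receive pairwise distinct colors from the lists $R$ if
$|R(T)|\ge|T|$ for each of its subsets $T$.

\subsection{Instances and minimum counterexamples}

Fix $k$. An \emph{instance} consists of a graph $G$, a precolored clique $S$ and
lists $L$ as in Theorem~\ref{thm:ext}. It is \emph{colorable} if the required
extension exists. For an instance we always write
\[
  H=G-S,\qquad Q=N(S).
\]
Adjacent simplicial vertices are true twins, so $S\cup Q$ is a clique. Hence,
with $S$ colored, each vertex of $Q$ has at least $k-|S|\ge|Q|$ colors left, and
the other lists are intact. Since $Q$ is a clique and $G$ is claw-free,
\begin{equation}\label{eq:rule}
\text{if $q\in Q$ has two nonadjacent neighbors in $H$, then exactly one of them is in $Q$.}
\end{equation}

A \emph{minimum counterexample} is an uncolorable instance with as few vertices
as possible, the minimum being taken over all graphs, precolorings and lists.

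\begin{lemma}[Minimum counterexamples]\label{lem:minimal}
In a minimum counterexample, $G$ and $H$ are nonempty and connected, and no
vertex outside $S$ is simplicial in $G$. In particular, $Q=\varnothing$ only if
$S=\varnothing$.
\end{lemma}

\begin{proof}
Clearly $H$ is nonempty. If $G$ were disconnected, we could color its components
separately. As $G$ is connected and $Q$ is a clique, $H$ is connected too. A
simplicial vertex $v\notin S$ has fewer than $k$ neighbors, so it could be
colored after $G-v$.
\end{proof}

\subsection{Two Hall-type lemmas}

\begin{lemma}[Nonadjacent pairs]\label{lem:pairs}
Let the vertices of a graph be partitioned into $t$ nonadjacent pairs and a set
$Z$. The graph is $R$-colorable provided that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $|R(x)|\ge t$ for every vertex $x$ in a pair;
\item $|R(x)|+|R(y)|\ge 2t+|Z|$ for every pair $\{x,y\}$;
\item $|R(T)|\ge|T|+t$ for every nonempty $T\subseteq Z$.
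\end{enumerate}
\end{lemma}

\begin{proof}
Use induction on $t$. If the two lists of some pair share a color, give it to
both vertices and remove it from all other lists. The hypotheses then hold with
$t-1$. Otherwise we check Hall's condition for each nonempty vertex set $T$. If
$T$ contains a pair, then $|R(T)|\ge2t+|Z|\ge|T|$ by (b). If not, then
$|T|\le|T\cap Z|+t$, and we apply (c), or (a) when $T\cap Z=\varnothing$.
\end{proof}

Let $\varphi$ be an ordinary coloring of a graph, unrelated to the lists. For
disjoint vertex sets $A$ and $T$, define
\[
  u_A(T)=\bigl|\{x\in A:\ x\text{ has a neighbor in $T$ and }
  \varphi(x)\notin\varphi(T)\}\bigr|.
\]

\begin{lemma}[Looking ahead]\label{lem:ahead}
Let $A$ be a clique, and let $B$ be a set disjoint from $A$ on which $\varphi$ is
injective. Suppose that the lists $L$ have size at least $|A|$ on $A$ and at
least $k$ on $B$. Then $A$ has an $L$-coloring whose residual lists satisfy
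\[
  |R(T)|\ge k-u_A(T)\qquad\text{for every nonempty }T\subseteq B.
\]
\end{lemma}

\begin{proof}
Call $y\in B$ the \emph{partner} of $x\in A$ if $\varphi(y)=\varphi(x)$. A vertex
has at most one partner and is not adjacent to it. Thus $u_A(T)$ counts the
vertices of $A$ that have a neighbor, but no partner, in $T$. We use induction on
$|A|$.

\emph{Some $x$ and its partner $y$ share a color $c$.} Remove $c$ from the lists
on $A\setminus\{x\}$, leave the lists on $B$ unchanged, and color
$A\setminus\{x\}$ by induction. Then give $c$ to $x$. This last step removes at
most one color from $R(T)$. It removes none if $x$ has no neighbor in $T$. It
also removes none if $y\in T$, because $c$ stays in $R(y)$. In the remaining case
$x$ is counted by $u_A(T)$, so the bound holds.

\emph{Partners have disjoint lists.} We color $A$ one vertex at a time. With $A'$
denoting the part already colored, we maintain the inequality
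\[
  g(T):=|R(T)|+u_{A'}(T)\ge k\qquad\text{for every nonempty }T\subseteq B,
\]
which holds when $A'=\varnothing$. The function $g$ is submodular:
\[
  g(T\cup T')+g(T\cap T')\le g(T)+g(T').
\]
This is clear for $|R(\cdot)|$. For $u_{A'}$, note that a vertex counted for one
of $T\cup T'$ and $T\cap T'$ is counted for at least one of $T$ and $T'$, and a
vertex counted for both of the former is counted for both of the latter.

Let $x$ be the next vertex, and call a color \emph{unused} if it does not appear
on $A'$. Coloring $x$ lowers $g(T)$ by at most one, and can lower it only if $x$
has a partner $y$ and $y\in T$. Call $T$ \emph{tight} if $y\in T$ and $g(T)=k$.
If $x$ has no partner or there is no tight set, give $x$ any unused color from
its list.

Otherwise let $T^*$ be the union of the tight sets. Any two tight sets intersect,
so submodularity shows that $T^*$ is tight, and hence $|R(T^*)|\le k$. On the
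other hand, $L(x)\cup L(y)$ has at least $|A|+k$ colors, of which more than $k$
are unused. Choose an unused color $c\in L(x)\cup L(y)$ outside $R(T^*)$. The
unused colors of $L(y)$ all lie in $R(y)\subseteq R(T^*)$, so $c\in L(x)$. Giving
$c$ to $x$ leaves $R(T)$ unchanged for every tight $T$, and the inequality is
maintained.
\end{proof}

\section{Cobipartite graphs}\label{sec:cobipartite}

The following is the precoloring form of~\cite[Theorem~3.3]{MNS}.

\begin{theorem}[Cobipartite extension]\label{thm:cobip}
Every instance in which $H$ is cobipartite is colorable.
\end{theorem}

\begin{proof}
Let $\varphi$ be a $k$-coloring of $H$. Call a color class a \emph{pair} if it
consists of two vertices outside $Q$. Let $t$ be the number of pairs, and let $Z$
be the set of unpaired vertices of $H-Q$. Then $\varphi$ is injective on $Q$ and
on $Z$, and neither set uses the color of a pair. Hence
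\[
  |Q|+t\le k,\qquad |Z|+t\le k,\qquad
  u_Q(T)+|T|+t\le k\quad(T\subseteq Z).
\]
Color $Q$ from its residual lists by Lemma~\ref{lem:ahead}, with $A=Q$ and $B=Z$.
We verify the hypotheses of Lemma~\ref{lem:pairs} for $H-Q$. Every vertex keeps
at least $k-|Q|\ge t$ colors, which is (a). By~\eqref{eq:rule}, no vertex of $Q$
is adjacent to both vertices of a pair $\{x,y\}$, so
\[
  |R(x)|+|R(y)|\ge 2k-|Q|\ge 2t+|Z|,
\]
which is (b). Finally, $|R(T)|\ge k-u_Q(T)\ge|T|+t$ for nonempty $T\subseteq Z$,
which is (c).
\end{proof}

\section{Line graphs of bipartite multigraphs}\label{sec:line}

We recall Galvin's argument. Let $B$ be a bipartite multigraph with parts $P$ and
$P'$, and let $c$ be a proper edge coloring of $B$ by integers. Say that vertices
of $P$ prefer edges with larger values of $c$, and vertices of $P'$ prefer
smaller values. Let $d(e)$ be the number of edges preferred to $e$ at one of its
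ends.

\begin{lemma}[Galvin \cite{Galvin}]\label{lem:galvin}
If each edge $e$ has a list of more than $d(e)$ colors, then the edges of $B$ can
be colored from their lists.
\end{lemma}

\begin{proof}
Pick a color, and take a stable matching~\cite{GS} among the edges whose lists
contain it. Give that color to the matching, and delete both the matching and the
color. By stability, $d(e)$ decreases for each remaining edge $e$ whose list has
shrunk, so we can repeat.
\end{proof}

\begin{lemma}[Line graph atoms]\label{lem:line}
Every instance in which $H$ is a noncomplete atom and is the line graph of a
bipartite multigraph $B$ is colorable.
\end{lemma}

\begin{proof}
Suppose first that $Q\ne\varnothing$. Since $B$ is bipartite, the edges in $Q$
have a common end $w$, say $w\in P$. We claim that $Q$ contains every edge at
$w$. As $H$ has no simplicial vertex, each nonisolated vertex of $B$ has at least
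two distinct neighbors. So if the claim fails, there are edges $q=wv\in Q$ and
$e=wv'\notin Q$ with $v'\ne v$, and there is an edge $e'=vw'$ with $w'\ne w$.
Then $e$ and $e'$ are nonadjacent neighbors of $q$ outside $Q$, contrary
to~\eqref{eq:rule}.

Whether or not $Q$ is empty, $B$ has maximum degree at most $k$. By K\H{o}nig's
theorem it has an edge coloring $c$ with colors $1,\dots,k$, and we may assume
that $Q$ receives $1,\dots,|Q|$. Then $d(e)\le(k-c(e))+(c(e)-1)=k-1$ for every
edge $e$, and the claim gives $d(e)\le(|Q|-c(e))+(c(e)-1)=|Q|-1$ for $e\in Q$.
Apply Lemma~\ref{lem:galvin} to the residual lists.
\end{proof}

\section{Elementary graphs}\label{sec:elementary}

\subsection{Representation and flat pairs}

A graph is \emph{elementary} if its edges can be labeled red and blue so that
each induced path with two edges has one edge of each kind. Such a graph is
claw-free. An edge $xy$ in no triangle is called \emph{flat}. To \emph{augment}
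it, replace $x$ and $y$ by cliques $X_0$ and $Y_0$ with at least one edge between
them, and join $X_0$ completely to the other neighbors of $x$, and $Y_0$ to the
other neighbors of $y$. Flat edges disjoint from $xy$ stay flat, and
augmentations of disjoint flat edges commute.

\begin{theorem}[Maffray--Reed \cite{MR}]\label{thm:MR}
Every elementary graph arises from the line graph of a bipartite multigraph by
augmenting a matching of flat edges.
\end{theorem}

\begin{definition}
A \emph{flat pair} is a pair $(X,Y)$ of disjoint nonempty cliques such that the
sets $N_X=N(X)\setminus Y$ and $N_Y=N(Y)\setminus X$ are disjoint, and
$X\cup N_X$ and $Y\cup N_Y$ are cliques. Edges between $X$ and $Y$ are
\emph{cross edges}. The pair is \emph{incomplete} if $X$ is not complete to $Y$.
\end{definition}

In a flat pair, $N_X$ is anticomplete to $Y$, and $N_Y$ is anticomplete to $X$.

\begin{lemma}[Augments]\label{lem:augment}
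Let $H$ be a connected elementary graph that is not cobipartite. Then $H$ is the
line graph of a bipartite multigraph, or $H$ has an incomplete flat pair $(X,Y)$
whose cross edges form a connected graph on $X\cup Y$.
\end{lemma}

\begin{proof}
Represent $H$ as in Theorem~\ref{thm:MR}, and consider one augmentation
$(X_0,Y_0)$, which we may regard as performed last. The neighbors of $X_0$
outside $Y_0$ are complete to $X_0$ and anticomplete to $Y_0$. They form a
clique, because $H$ is claw-free and some vertex of $X_0$ has a neighbor in
$Y_0$. The same holds with the two sides exchanged. Hence, in the bipartite graph
of edges between $X_0$ and $Y_0$, each component with an edge is a flat pair of
$H$. We may therefore assume that, in every augmentation, each such component is
complete bipartite.

Perform the augmentations in turn. Suppose that the current graph is the line
graph of a bipartite multigraph $B$, and let $xy$ be the next flat edge. If $x$
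and $y$ were parallel in $B$, they would form a component of the line graph, and
$H$ would be cobipartite. Thus $x=pw$ and $y=wp'$, where $p\ne p'$ and $w$ has
degree two. Replace $w$ by one vertex $w_i$ for each component $(X_i,Y_i)$,
including isolated vertices, and join $w_i$ to $p$ by $|X_i|$ edges and to $p'$
by $|Y_i|$ edges. The new multigraph is bipartite, and its line graph is the
augmented graph. By induction, $H$ is such a line graph.
\end{proof}

\subsection{Reducing a flat pair}

The next proof follows the list-copying idea of~\cite{NNS}. We add twins of a
vertex instead of adding edges, so that only minimum order is needed.

\begin{lemma}[Flat-pair lemma]\label{lem:copy}
In a minimum counterexample, $G$ has no incomplete flat pair disjoint from $S$.
\end{lemma}

\begin{proof}
Let $(X,Y)$ be such a pair. Take a maximum matching $M$ of nonedges between $X$
and $Y$, and put $t=|M|\ge1$. Let $X^*\subseteq X$ and $Y^*\subseteq Y$ be the
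sets of unmatched vertices. By maximality, $X^*\cup Y^*$ is a clique. Every
coloring of $X\cup Y$ uses at least $|X|+|Y|-t$ colors, so $|X|+|Y^*|\le k$.

\emph{A smaller instance.} For nonempty $T\subseteq X^*$ put
$e(T)=|L(T)|-|N_X|-|T|-t$, and define $e(T)$ for nonempty $T\subseteq Y^*$ in the
same way using $N_Y$. If $X^*\cup Y^*\ne\varnothing$, choose a set $W$ of either
kind that minimizes $e$. By symmetry we may assume that $W\subseteq X^*$. Fix
$z\in W$. Since $|L(W)|\ge k\ge|X|+|N_X|$, we have
\begin{equation}\label{eq:excess}
  e(W)\ge|X^*\setminus W|.
\end{equation}
Form $G'$ by deleting the $2t$ matched vertices and, if $z$ is defined, adding
$t$ true twins of $z$, each with list $L(z)$. Adding a true twin preserves
claw-freeness and simpliciality, and it preserves perfection by Lov\'asz's
replication lemma~\cite{Lovasz}. A clique containing a new vertex cannot meet
both $N_X$ and $Y^*$, so its size is at most $|X|+|N_X|$ or $|X|+|Y^*|$. Thus
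$\omega(G')\le k$, and by minimality the precoloring extends to a list coloring
$f$ of $G'$.

\emph{Recoloring the pair.} Keep $f$ outside $X\cup Y$, and let $R$ be the
residual lists on $X\cup Y$. They have size at least $|X|$ on $X$ and at least
$|Y|$ on $Y$. This gives conditions (a) and (b) of Lemma~\ref{lem:pairs} for the
pairs of $M$ and $Z=X^*\cup Y^*$. To reach a contradiction, it remains to show
that $|R(T)|\ge|T|+t$ for every nonempty $T\subseteq X^*\cup Y^*$.

If $T\subseteq X^*$, then $|R(T)|\ge|X|\ge|T|+t$. If $T$ meets $Y^*$ but not $W$,
then the choice of $W$ and~\eqref{eq:excess} give
\[
  |R(T)|\ge|R(T\cap Y^*)|\ge|T\cap Y^*|+t+e(W)\ge|T|+t.
\]
Finally, suppose that $I=T\cap W$ is nonempty. The inequality $e(W)\le e(I)$ says
that $|L(W)\setminus L(I)|\le|W\setminus I|$. All lists on $W$ lose the same
colors, so
\[
  |R(T\cup W)|\le|R(T)|+|W\setminus T|.
\]
The set $T\cup W$ and the $t$ twins of $z$ form a clique of $G'$, and $f$ colors
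this clique from $R(T\cup W)$. Hence $|R(T\cup W)|\ge|T\cup W|+t$, and again
$|R(T)|\ge|T|+t$.
\end{proof}

\subsection{Elementary atoms}

\begin{theorem}[Elementary atoms]\label{thm:elementary}
In a minimum counterexample, $H$ is not an elementary atom.
\end{theorem}

\begin{proof}
Suppose it is. By Theorem~\ref{thm:cobip}, $H$ is not cobipartite, so it has no
simplicial vertex. By Lemmas~\ref{lem:line} and~\ref{lem:augment}, $H$ has an
incomplete flat pair $(X,Y)$ whose cross edges form a connected graph on
$X\cup Y$. We compute $N_X$ and $N_Y$ in $H$. If $N_X$ were empty, the clique $Y$
would separate $X$ from the rest of $H$. So $N_X\ne\varnothing$, and likewise
$N_Y\ne\varnothing$. We show that $(X,Y)$ is also a flat pair of $G$, contrary to
Lemma~\ref{lem:copy}. This is clear if $Q$ is disjoint from $X\cup Y$.

If $Q$ meets both $X$ and $Y$, then it is disjoint from $N_X\cup N_Y$.
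By~\eqref{eq:rule}, every cross edge with one end in $Q$ then has both ends in
$Q$. Connectivity gives $X\cup Y\subseteq Q$, which is impossible because the
pair is incomplete.

We may thus assume that $Q$ meets $X$ but not $Y$. A vertex of $Q\cap X$ has a
neighbor in $Y$, so~\eqref{eq:rule} gives $N_X\subseteq Q$. Take $a\in N_X$.
Since $a$ is not simplicial in $H$, it has a neighbor $b$ in $H$ outside
$X\cup N_X$. Then $b\notin Y$, so $b$ is anticomplete to $X$ and lies outside
$Q$. Applying~\eqref{eq:rule} at $a$ gives $X\subseteq Q$. Therefore
$Q=X\cup N_X$. Now $X\cup N_X\cup S$ is a clique and $S$ is anticomplete to $Y$,
so $(X,Y)$ is flat in $G$.
\end{proof}

\section{Chains of cliques}\label{sec:chains}

A \emph{chain} in a graph is a partition of its vertices into cliques
$D_0,\dots,D_n$ such that $D_i$ is anticomplete to $D_j$ whenever $|i-j|\ge2$.
For $x\in D_i$, let $x^-$ and $x^+$ be the sets of neighbors of $x$ in $D_{i-1}$
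and $D_{i+1}$, where $D_{-1}=D_{n+1}=\varnothing$. If the graph is claw-free,
then
\begin{equation}\label{eq:nest}
  x^-\subseteq y^-\quad\text{or}\quad x^+\subseteq y^+
  \qquad\text{for all }x,y\in D_i,
\end{equation}
since otherwise $y$, a vertex of $x^-\setminus y^-$ and a vertex of
$x^+\setminus y^+$ are the leaves of a claw at $x$.

\begin{lemma}[Blocks]\label{lem:blocks}
In a chain of a claw-free graph, each $D_i$ can be partitioned into
\emph{blocks} $A_1,\dots,A_m$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $x^-\supseteq y^-$ and $x^+\subseteq y^+$ whenever $x$ is in an earlier
block than $y$;
\item on each block, at least one of the maps $x\mapsto x^-$ and $x\mapsto x^+$
is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to find a nonempty first block in each nonempty $D\subseteq D_i$. If
some $x\in D$ satisfies $x^-\supseteq y^-$ for all $y\in D$, take the set of all
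such $x$. For any other $y\in D$ we have $x^-\not\subseteq y^-$, so
$x^+\subseteq y^+$ by~\eqref{eq:nest}.

Otherwise choose $x\in D$ with $x^-$ maximal under inclusion, and $v\in D$ with
$v^-\not\subseteq x^-$. By maximality, no $y\in D$ has
$y^-\supseteq x^-\cup v^-$. In particular $x^-$ and $v^-$ are incomparable, so
$x^+=v^+$ by~\eqref{eq:nest}. Applying~\eqref{eq:nest} to $x$ or to $v$ now gives
$x^+\subseteq y^+$ for all $y\in D$. Take the set of all $a\in D$ with $a^+=x^+$.
For any other $y\in D$ we have $y^+\not\subseteq a^+$, so $y^-\subseteq a^-$.
\end{proof}

\begin{theorem}[Chain extension]\label{thm:chain}
Every instance in which $G$ has a chain with $D_0=S$ is colorable.
\end{theorem}

\begin{proof}
Let $\varphi$ be a $k$-coloring of $G$. We color $D_1,\dots,D_n$ in order, so
that just before $D_i$ is colored,
\begin{equation}\label{eq:inv}
  |R(T)|\ge k-u_{D_{i-1}}(T)\qquad\text{for every nonempty }T\subseteq D_i.
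\end{equation}
This holds for $i=1$: either $T\subseteq Q$ and $u_S(T)=|S|$, or some vertex of
$T$ has no colored neighbor. Assume~\eqref{eq:inv} for $i$, and let
$A_1,\dots,A_m$ be the blocks of $D_i$.

\emph{Coloring the blocks.} Let $B_j$ be the set of vertices of $D_{i+1}$ that
are not complete to $A_j$. We color the blocks in order, so that just after $A_j$
is colored,
\begin{equation}\label{eq:block}
  |R(T)|\ge k-u_{A_j}(T)\qquad\text{for every nonempty }T\subseteq B_j.
\end{equation}
Suppose that $E=A_1\cup\dots\cup A_{j-1}$ has been colored. By
Lemma~\ref{lem:blocks}(a), $B_j$ is anticomplete to $E$, so its lists are intact.
Also, every neighbor of $A_j$ in $D_{i-1}$ is complete to $E$.

If $x^-$ is the same for all $x\in A_j$, then $x^-\cup E\cup A_j$ is a clique.
Each vertex of $A_j$ therefore has at least $|A_j|$ colors left, and
Lemma~\ref{lem:ahead}, with $A=A_j$ and $B=B_j$, gives~\eqref{eq:block}.

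Otherwise $x^+$ is the same for all $x\in A_j$. Then $B_j$ is anticomplete to
$A_j$, and any coloring of $A_j$ satisfies~\eqref{eq:block}. To see that one
exists, let $T\subseteq A_j$ be nonempty. The vertices of $T\cup E$ and the
vertices counted by $u_{D_{i-1}}(T)$ have pairwise distinct $\varphi$-colors. So
\eqref{eq:inv} shows that, with $E$ colored,
$|R(T)|\ge k-u_{D_{i-1}}(T)-|E|\ge|T|$. Hall's theorem colors $A_j$.

\emph{The next clique.} With all of $D_i$ colored, let $T\subseteq D_{i+1}$ be
nonempty. If $T$ is complete to $D_i$, then $u_{D_i}(T)=|D_i|$ and the required
bound is immediate. Otherwise let $j$ be the largest index for which
$T'=T\cap B_j$ is nonempty. The vertices of $T\setminus T'$ are complete to $A_j$
and so share no $\varphi$-color with it. Hence $u_{A_j}(T')\le u_{A_j}(T)$. For
$\ell>j$, the block $A_\ell$ is complete to $T$, so $u_{A_\ell}(T)=|A_\ell|$.
By~\eqref{eq:block},
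\[
  |R(T)|\ge|R(T')|\ge k-u_{A_j}(T')-\sum_{\ell>j}|A_\ell|\ge k-u_{D_i}(T).
\]
This is~\eqref{eq:inv} for $i+1$.
\end{proof}

\section{Structural reductions}\label{sec:structure}

\subsection{Splits and clique cutsets}

A \emph{split} of an instance is a partition $V(G)=V_1\cup V_2$, with neither
part contained in $S$, such that the vertices having a neighbor in the other part
form a clique. Splits play the role of the double clique cutsets
in~\cite[Lemma~7.1]{MNS}.

\begin{lemma}[Splits]\label{lem:split}
A minimum counterexample has no split.
\end{lemma}

\begin{proof}
Let $(V_1,V_2)$ be a split with clique $C$. We may assume that $S$ is empty or
meets $V_1$, so that $S\cap V_2\subseteq C$. Since $V_2\not\subseteq S$,
minimality extends the precoloring to $G[V_1\cup S]$. If $V_1\subseteq C$, then
all vertices of $V_1$ are simplicial, contrary to Lemma~\ref{lem:minimal}. So
$G[V_2\cup C]$ is also smaller than $G$. Its colored vertices form the set
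$(C\cap V_1)\cup(S\cap V_2)$, which is a clique of simplicial vertices of
$G[V_2\cup C]$. Minimality extends this precoloring as well. Every edge of $G$
lies in $V_1$ or in $V_2\cup C$, so $G$ is properly colored, a contradiction.
\end{proof}

\begin{lemma}[Distance layers]\label{lem:layers}
In a minimum counterexample, let $V(G)$ be partitioned into a clique $K$ and
anticomplete sets $U$ and $W$. Suppose that $U\not\subseteq S$ and that every
vertex of $K$ has a neighbor in $U$. Then, for each $i\ge1$, the vertices of $W$
at distance $i$ from $K$ form a clique.
\end{lemma}

\begin{proof}
It suffices to show that $W_1=N(K)\cap W$ is a clique, for we can then repeat the
argument with $(U\cup K,\,W_1,\,W\setminus W_1)$ in place of $(U,K,W)$. Suppose
that $w,w'\in W_1$ are nonadjacent. For $x\in K$, let $x^+$ be its set of
neighbors in $W$. This is a clique, since $x$ has a neighbor in $U$ and $G$ is
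claw-free. Put $K'=\{x\in K:x^+\ne\varnothing\}$.

Suppose that some $p\in U$ is adjacent to $x\in K'$ but is not complete to $K'$.
Claw-freeness gives $v^+\subseteq y^+$ whenever $v\in K'$ is adjacent to $p$ and
$y\in K'$ is not. So the cliques $y^+$, for $y\in K'$ not adjacent to $p$, cover
$W_1$, and each of them contains $x^+$. Thus every vertex of $x^+$ is adjacent to
all other vertices of $W_1$. In particular $w,w'\notin x^+$, and any vertex of
$x^+$ is the center of a claw with leaves $x,w,w'$, a contradiction.

Hence the neighbors of $K'$ in $V_1=U\cup(K\setminus K')$ are complete to $K'$.
They are also pairwise adjacent, as otherwise two of them and a vertex of $x^+$
would be the leaves of a claw at $x\in K'$. Moreover, $V_1$ is anticomplete to
$W$, and $W$ is not a clique and so is not contained in $S$. Therefore
$(V_1,\,K'\cup W)$ is a split, contrary to Lemma~\ref{lem:split}.
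\end{proof}

\begin{lemma}[Reduction to an atom]\label{lem:atom}
In a minimum counterexample, $H$ is an atom.
\end{lemma}

\begin{proof}
Otherwise let $K$ be an inclusion-minimal clique cutset of the connected graph
$H$. Each vertex of $K$ has a neighbor in every component of $H-K$. Divide these
components into two nonempty groups, and add $S$ to a group that contains the
clique $Q\setminus K$. This partitions $G-K$ into two anticomplete sets, neither
contained in $S$. Applying Lemma~\ref{lem:layers} in both directions shows that
$G$ has a chain. If $S=\varnothing$, we put an empty clique at its start and
apply Theorem~\ref{thm:chain}, a contradiction. So let $s\in S$. We look for a
chain that starts at $S$.

We claim that $D=N(S\cup Q)$ is a clique. Suppose that $x,x'\in D$ are
nonadjacent, and let $q,q'\in Q$ be neighbors of $x,x'$, respectively.
By~\eqref{eq:rule}, neither $qx'$ nor $q'x$ is an edge. The pairwise nonadjacent
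vertices $s,x,x'$ lie in three different cliques of the chain already found, so
the closed neighborhood of the middle one separates the other two. The path
$sq'x'$ avoids $N[x]$, and the path $sqx$ avoids $N[x']$. The middle vertex is
therefore $s$, and $x,x'$ lie in different components of $G-(S\cup Q)$. Let $Z$
be the vertex set of the component containing $x$. By~\eqref{eq:rule}, no vertex
of $N(Z)\subseteq Q$ has a neighbor in another component. Thus all edges leaving
$Z\cup N(Z)$ lie in the clique $S\cup Q$, and this set and its complement form a
split. This contradiction proves the claim.

Now apply Lemma~\ref{lem:layers} with $U=S\cup Q$ and $K=D$. It shows that all
distance layers from $S$ are cliques. They form a chain with $D_0=S$, so
Theorem~\ref{thm:chain} colors the instance, a contradiction.
\end{proof}

\subsection{Peculiar graphs}\label{sec:peculiar}

\begin{definition}[Peculiar graphs \cite{CS88}]
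A \emph{peculiar} graph consists of nine disjoint nonempty cliques
$A_i,B_i,K_i$, with indices modulo $3$, joined as follows. For each $i$, the
clique $A_i$ is not complete to $B_{i+1}$. All other pairs among the six cliques
$A_i,B_i$ are complete. Each $K_i$ is anticomplete to $A_i\cup B_i$ and to the
other cliques $K_j$, and is complete to $A_j\cup B_j$ for $j\ne i$.
\end{definition}

\begin{theorem}[Gravier--Maffray {\cite[Corollary~2]{GM98}}]\label{thm:GM}
Every peculiar graph is chromatic-choosable.
\end{theorem}

The last lemma corresponds to~\cite[Lemma~7.5]{MNS}.

\begin{lemma}[No attachments]\label{lem:peculiar}
In any instance in which $H$ is peculiar, $Q=\varnothing$.
\end{lemma}

\begin{proof}
For each $i$, choose nonadjacent $a_i\in A_i$ and $b_{i+1}\in B_{i+1}$, and
choose $c_i\in K_i$. Suppose that $Q\ne\varnothing$. Every vertex of $H$ is
complete to one of the three pairs $\{a_i,b_{i+1}\}$, and these pairs are
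complete to one another. By~\eqref{eq:rule}, $Q$ meets one of them, and hence all
three. Each vertex of these pairs is adjacent to two of $c_1,c_2,c_3$, so $Q$
contains some $c_i$. By cyclic symmetry, assume that $c_1\in Q$.

Then $a_1,b_1,c_2,c_3\notin Q$, and so $b_2,a_3\in Q$. Applying~\eqref{eq:rule}
to the neighbors $c_3,b_3$ of $b_2$ gives $b_3\in Q$. Applying it to the
neighbors $c_2,a_2$ of $a_3$ gives $a_2\in Q$. But $a_2$ and $b_3$ are
nonadjacent, a contradiction.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Suppose that the theorem fails for some $k$, and take a minimum counterexample.
By Lemma~\ref{lem:atom}, $H$ is an atom. It is not elementary by
Theorem~\ref{thm:elementary}, so it is peculiar by Theorem~\ref{thm:atom}.
Lemma~\ref{lem:peculiar} gives $Q=\varnothing$, and Lemma~\ref{lem:minimal} then
gives $S=\varnothing$. Thus $G=H$, and Theorem~\ref{thm:GM} yields
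$\ch(G)=\chi(G)=\omega(G)\le k$. The instance is colorable after all.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $S=\varnothing$, $k=\omega(G)$ of Theorem~\ref{thm:ext} says that
$\ch(G)\le\omega(G)$. Every graph satisfies $\ch(G)\ge\chi(G)\ge\omega(G)$.
\end{proof}

\end{document}
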